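\documentclass[a4paper,11pt,reqno]{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\mathop{\mathrm{osc}}\nolimits}
\newcommand{\var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\cov}{\mathop{\mathrm{Cov}}\nolimits}
\newcommand{\err}{\mathrm{err}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Sequential MCMC without spectral gaps]{Sequential Markov chain Monte Carlo without spectral gaps: an isoperimetric criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
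We give a necessary and sufficient condition for simulated annealing to
follow a family of Gibbs measures in polynomial time. The condition
involves no spectral gap. It says that the autocorrelation of a single
observable, the energy, decays polynomially, or equivalently that no set
with a small boundary changes its weight. A one-sided form of this
isoperimetric inequality gives error bounds for sequential MCMC with
finitely many particles, and for well separated phases we prove a
corresponding lower bound on the number of particles. As an application
we treat arbitrary finite range interactions on $v$ sites of $\Z^d$. If
point-to-set correlations decay exponentially along the path, in the bulk
or within phases whose weights grow at most polynomially, then
$\exp(O(\log^{d-1}v))$ single spin updates suffice. This is polynomial in
the plane, and the exponent is optimal for $d\ge3$.
\end{abstract}

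\subjclass[2020]{65C05, 60J27, 60K35, 82B20}

\keywords{Sequential Monte Carlo, simulated annealing, conductance,
energy autocorrelation, point-to-set correlations.}

\maketitle

Whether a reversible Markov chain converges quickly is a geometric
question: up to polynomial factors, the answer is given by the size of its
bottlenecks \cite{JS}, \cite{LS}. Simulated annealing and its particle
version, sequential MCMC \cite{DMDJ}, are meant for distributions that do
have bottlenecks. Both begin with samples from an easy distribution and
carry them along a family $(\mu_t)_{0\le t\le\beta}$ that ends at the
target. Eberle and Marinelli \cite{EM} set out to build a theory of
sequential MCMC comparable to that of a single chain. They proved that the
infinite particle limit is stable if the state space splits into pieces on
which Poincar\'e type inequalities hold, with an error that grows at the
rate of the fastest growing piece.\smallskip

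Much has been added since. Bounds for finitely many particles under global
or local mixing assumptions were obtained in \cite{EM2}, \cite{Sch},
\cite{PJT}, \cite{MS}, \cite{LSG} and \cite{LCV}, and low temperature
landscapes with finitely many wells were treated in \cite{HIS}. Weak
Poincar\'e inequalities were applied to annealing in \cite{HMRW}. These
results rest on the relaxation of \emph{all} functions, either globally,
or inside each mode, or up to a small error. Such a hypothesis is hard to
verify for lattice models, where a chain restricted to one phase can have
metastable states that the algorithm never meets. It also leaves open what
the algorithms really need. To our knowledge no condition was known to be
both necessary and sufficient for polynomial cost, even for
annealing.\smallskip

In this article we find such a condition. Annealing follows $(\mu_t)$ in
polynomial time if and only if the weight of every set changes no faster
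than a polynomial times the size of its boundary, up to a small additive
error. This in turn holds if and only if the equilibrium autocorrelation of
the energy decays polynomially (Theorem \ref{thm:iff}). So bottlenecks are
harmless, however many there are, as long as the weights they separate do
not depend on $t$. Resampling allows those weights to change: a one-sided
version of the inequality is sufficient for sequential MCMC, with a number
of particles that is linear in the growth factor and polynomial in the
number of temperatures and the inverse accuracy (Theorem \ref{thm:smc}).
Conversely, a set with negligible boundary cannot grow by much more than
the number of particles (Theorem \ref{thm:nec}).

Since only one observable has to relax, the criterion can be checked from
static information. We use this to make precise, for arbitrary finite range
interactions, the belief that annealing works when the path meets no phase
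transition (Theorem \ref{thm:lattice}). No translation invariance or
monotonicity is assumed, and no uniformity in boundary conditions. The
resulting running time cannot be improved (Theorem
\ref{thm:sharp}).\smallskip

Several ingredients have precursors. The constant $B_t^i$ of \cite{EM} is a
squared $H^{-1}$ norm of the energy, although it is used there together
with an inequality for all functions. Guo, Tao and Chen \cite{GTC} bound
the error of annealed Langevin dynamics by the Wasserstein action of the
path, and in linear response theory the dissipation is governed by the
energy autocorrelation \cite{SC}. What we add is the converse, the additive
error term that makes a converse possible, and the case with resampling.
That error term is modelled on the $s$-conductance of \cite{LS}. Truncation
of importance weights is used as in \cite{CD}, and slowly growing modes play
the role of the persistence condition of \cite{WSH}. Montanari and
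Semerjian \cite{MoS} bound local relaxation times by point-to-set lengths,
and we follow their idea, with the canonical paths of \cite{BKMP}.
Quasi-polynomial preparation of Gibbs states under clustering that is
uniform over subregions is due to Brand\~ao and Kastoryano \cite{BK}.

We fall short of a complete theory in two respects. For sequential MCMC,
unlike annealing, the sufficient and the necessary condition agree only
for well separated phases. And the lattice theorem does not cover critical
points, so it does not extend the result of \cite{EM} on the mean field
Ising model at all temperatures to the Ising model on $\Z^3$.

\section{Setup}

\subsection{Gibbs measures and local moves}

Let $S$ be a finite set, $\mu$ a strictly positive probability measure on
$S$, and $H:S\to\R$. Put
$$
\mu_t(x)\ =\ \frac1{Z_t}\,e^{-tH(x)}\mu(x),\qquad 0\le t\le\beta .
$$
We write $\E_t$, $\var_t$ and $\cov_t$ for expectation, variance and
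covariance under $\mu_t$, and $\|\nu-\nu'\|=\max_A|\nu(A)-\nu'(A)|$.

For each $t$ let $\LL_t$ be a Markov generator that is reversible for
$\mu_t$ and satisfies $\sum_{y\ne x}\LL_t(x,y)\le1$. With this
normalization, time counts attempted moves. Irreducibility is not
required. The conductances and the \emph{boundary} of a set $A\subseteq S$
are
$$
c_t(x,y)=\mu_t(x)\LL_t(x,y)\quad(x\ne y),\qquad
\partial_t(A)=\sum_{x\in A,\ y\notin A}c_t(x,y).
$$
We fix a constant $\kappa\ge\max(\osc H,\,2/\beta)$, where
$\osc H=\max H-\min H$, and assume that
\begin{equation}\label{eq:reg}
c_s(x,y)\ \le\ e^{\kappa|s-t|}\,c_t(x,y)\qquad\mbox{for all }s,t,x,y .
\end{equation}
Since $\mu_s\le e^{\kappa|s-t|}\mu_t$, this is automatic for Metropolis
chains with a fixed symmetric proposal matrix $K$, for which
$c_t(x,y)=K(x,y)\min(\mu_t(x),\mu_t(y))$.

\subsection{Annealing}

A \emph{schedule} of length $T$ is a non-decreasing function
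$\theta:[0,T]\to[0,\beta]$, with the conventions $\theta(0-)=0$ and
$\theta(T+)=\beta$. Let $\nu_r$ be the law at time $r$ of the chain that
starts from $\mu_0$ and has generator $\LL_{\theta(r)}$. The schedule
\emph{tracks within $\varepsilon$} if
$$
\|\nu_r-\mu_t\|\le\varepsilon\qquad\mbox{whenever }\ 
\theta(r-)\le t\le\theta(r+).
$$
Thus we ask for good samples along the whole path, and not only at its end.

\subsection{The particle system}

Fix a grid $0=t_0<\dots<t_n=\beta$, a number $N$ of particles, and a time
$\tau>0$. Write
$$
\pi_k=\mu_{t_k},\qquad w_k=\pi_k/\pi_{k-1},\qquad P_k=e^{\tau\LL_{t_k}} .
$$
The initial population consists of $N$ independent samples from $\pi_0$. In
step $k$ we select $N$ particles independently from the current population,
with probabilities proportional to $w_k$, and move each of them
independently with $P_k$. Let $\hat\pi_k$ be the resulting empirical
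measure, and set
$$
\hat Z_k=\prod_{j=1}^k\hat\pi_{j-1}(w_j),\qquad
\hat\gamma_k=\hat Z_k\,\hat\pi_k .
$$
The algorithm needs $w_k$ only up to a constant, and $\hat Z_k$ is its usual
estimate of $Z_{t_k}$ divided by the true value. We measure accuracy by
$$
\err\ =\ \max_{0\le k\le n}\ \sup_{|f|\le1}\ 
\E\,|\hat\gamma_k(f)-\pi_k(f)| .
$$
Then $\E|\hat Z_k-1|\le\err$, and $\E|\hat\pi_k(f)-\pi_k(f)|\le2\,\err$ for
$|f|\le1$. The expected number of attempted moves is $Nn\tau$.

\subsection{Two isoperimetric inequalities}

Let $a\ge0$ be an integrable function on $[0,\beta]$, and let
$\Lambda,\eta\ge0$. The \emph{growth inequality} states that
\begin{equation}\label{eq:G}
\frac{d}{dt}\,\mu_t(A)\ \le\ a(t)\,\mu_t(A)
+\kappa\,\big(\Lambda\,\partial_t(A)+\eta\big)
\qquad\mbox{for all }t\mbox{ and }A\subseteq S .
\end{equation}
In words, a set with negligible boundary gains weight at a relative rate of
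at most $a(t)$. If $a=0$, passing to complements gives the same bound for
$|\frac d{dt}\mu_t(A)|$.

Now suppose that a partition $\PP_t$ of $S$ into ``phases'' is given for
each $t$. The \emph{relaxation inequality} states that
\begin{equation}\label{eq:R}
\big|\E_t\big[\one_A\,(H-\E_t[H|\PP_t])\big]\big|\ \le\ 
\kappa\,\big(\Lambda\,\partial_t(A)+\eta\big)
\qquad\mbox{for all }t\mbox{ and }A\subseteq S .
\end{equation}
Because $\frac d{dt}\mu_t(A)=-\cov_t(\one_A,H)$, inequality (\ref{eq:R})
implies (\ref{eq:G}) with
\begin{equation}\label{eq:a}
a(t)\ =\ \max_{B\in\PP_t}\big(\E_t[H]-\E_t[H|B]\big),
\end{equation}
which we always take to be measurable. This is the rate that appears in
\cite{EM}. For the trivial partition it vanishes.

\section{Main results}

\subsection{A characterization of polynomial time annealing}

Let $\rho_t(\tau)=\cov_t(H,e^{\tau\LL_t}H)$ be the autocorrelation of the
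energy for the stationary chain at parameter $t$. We compare three
properties:
\begin{itemize}
\item[] $\mathrm A(T,\varepsilon)$: some schedule of length $T$ tracks
within $\varepsilon$;
\item[] $\mathrm I(\Lambda,\eta)$: inequality (\ref{eq:G}) holds with $a=0$;
\item[] $\mathrm C(\tau,\varepsilon)$: $\rho_t(\tau)\le\kappa^2\varepsilon$
for all $t$.
\end{itemize}

\begin{thm}\label{thm:iff}
(i) $\mathrm I(\Lambda,\eta)$ implies
$\mathrm A\big(n\tau,\ \kappa\beta(\Lambda\tau^{-1/2}+\eta+n^{-1})\big)$
for every $\tau>0$ and every integer $n\ge\kappa\beta$. The schedule
consists of $n$ equal steps of duration $\tau$.

(ii) For $0<\varepsilon\le1$, $\mathrm A(T,\varepsilon)$ implies
$\mathrm I(e^2T\varepsilon^{-1/2},\,3\varepsilon^{1/2})$.

(iii) $\mathrm I(\Lambda,\eta)$ implies
$\mathrm C(\tau,\,\Lambda\tau^{-1/2}+\eta)$ for every $\tau>0$.

(iv) $\mathrm C(\tau,\varepsilon)$ implies
$\mathrm I(\tau/2,\,\varepsilon^{1/2}/2)$.
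\end{thm}

All proofs are in Section \ref{sec:proofs}. The following is an immediate
consequence.

\begin{coroll}\label{cor:iff}
Consider a family of models indexed by a size $v$, with $\kappa\beta$
bounded by a polynomial in $v$. The following are equivalent.
\begin{enumerate}
\item[a)] For every $\varepsilon\in(0,1)$, some schedule of length
polynomial in $v$ and $1/\varepsilon$ tracks within $\varepsilon$.
\item[b)] For every $\eta\in(0,1)$, $\mathrm I(\Lambda,\eta)$ holds with
$\Lambda$ polynomial in $v$ and $1/\eta$.
\item[c)] For every $\varepsilon\in(0,1)$, $\mathrm C(\tau,\varepsilon)$
holds with $\tau$ polynomial in $v$ and $1/\varepsilon$.
\end{enumerate}
\end{coroll}

\begin{rmk}
(i) It follows that, for the purpose of tracking, the uniform staircase is
optimal among all monotone schedules up to polynomial losses.

(ii) Property $\mathrm I$ depends monotonically on the conductances. So
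polynomial time annealing is inherited by any dynamics whose conductances
are larger up to a polynomial factor.

(iii) Property $\mathrm C$ refers to chains started in equilibrium. An
autocorrelation measured on a run that has missed a mode does not verify it.
\end{rmk}

\subsection{Error control for the particle system}

Resampling makes it possible to take $a\ne0$.

\begin{thm}\label{thm:smc}
Let $n=\lceil\kappa\beta\rceil$ and $t_k=k\beta/n$. In each of the two
cases below,
\begin{equation}\label{eq:smc}
\err\ \le\ (n+1)\Big(\sqrt{eG/N}+2nG\delta\Big).
\end{equation}

(i) The growth inequality (\ref{eq:G}) holds, and
$$
G=\exp\int_0^\beta a(t)\,dt,\qquad\delta=\Lambda\tau^{-1/2}+\eta .
$$

(ii) The relaxation inequality (\ref{eq:R}) holds for a partition $\PP$
that does not depend on $t$, and
$$
G=\max_{B\in\PP}\ \max_{s\le t}\frac{\mu_t(B)}{\mu_s(B)},\qquad
\delta=\Lambda\tau^{-1/2}+\eta+(\Lambda+\tau)\,b,
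$$
where $b=\sup_t\sum_{B\in\PP}\partial_t(B)$.
\end{thm}

Part (i) refers to no decomposition of the state space, and neither part
depends on the number of modes or on their smallest weight. The next
theorem shows that the growth of sets with small boundary is a real
obstruction.

\begin{thm}\label{thm:nec}
Take any grid, any $N$ and any $\tau$, and suppose that
$\err\le1/(8(n+1))$. If $k\le m$ and $\pi_m(A)>4\,\err$, then
$$
N\Big(\pi_k(A)+\tau\sum_{j=k+1}^m\partial_{t_j}(A)\Big)\ \ge\ \frac14 .
$$
\end{thm}

\begin{rmk}
In the setting of Theorem \ref{thm:smc} (ii), call the phases well
separated if $b$ is so small that $Nn\tau b\le1/8$ and its contribution to
(\ref{eq:smc}) is negligible. Theorem \ref{thm:nec} then gives
$N\ge\pi_m(B)/(8\pi_k(B))$ for every phase $B$ with $\pi_m(B)>4\,\err$. If
the maximum defining $G$ is attained at such a phase, the number of
particles needed is therefore $G$, up to factors polynomial in $n$ and
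$1/\err$.
\end{rmk}

\subsection{Example 1: Local spectral gaps}

Suppose that the chain restricted to each cell of $\PP_t$ has inverse
spectral gap at most $C$. Then
\begin{eqnarray*}
\big|\E_t[\one_A(H-\E_t[H|\PP_t])]\big|
&\le&\osc H\sum_{B\in\PP_t}\mu_t(B)\var_t(\one_A|B)\\
&\le&\kappa\,C\,\partial_t(A).
\end{eqnarray*}
So (\ref{eq:R}) holds with $\Lambda=C$ and $\eta=0$, and Theorem
\ref{thm:smc} (i) is a finite particle bound with the growth factor of
\cite{EM}. In the mean field Ising model of \cite{EM}, $C$ is polynomial
and the two cells have the same mean energy, so $a=0$. Theorem
\ref{thm:iff} shows that resampling can be dispensed with in that example.

\subsection{Example 2: Finite range interactions on $\Z^d$}

Let $d\ge2$, let $V$ be the box or the torus of side $L$, and put $v=L^d$
and $S=\{1,\dots,q\}^V$. Distances are measured in $\ell^\infty$. Let
$$
\mu\ \propto\ \exp\Big(-\sum_{x\in V}U_x\Big),\qquad H=\sum_{x\in V}H_x ,
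$$
where $U_x$ and $H_x$ depend on the spins within distance $r_0$ of $x$,
$|U_x|\le J$ and $|H_x|\le1$. Apart from this the terms are arbitrary, and
they may include a boundary condition. We assume $1/v\le\beta\le J$ and
take $\kappa=2v$. Let $\LL_t$ be the Metropolis generator that proposes a
uniformly chosen spin value at a uniformly chosen site.

Let $\FF_{x,R}$ be generated by the spins at distance greater than $R$ from
$x$. Given partitions $\PP_t$, consider the condition
\begin{equation}\label{eq:D}
\E_t\,\big|\,\E_t[H_x|\FF_{x,R}]-\E_t[H_x|\PP_t]\,\big|\ \le\ \eta
\qquad\mbox{for all }x\mbox{ and }t .
\end{equation}
It says that a \emph{typical} distant configuration reveals nothing about
the local energy except the phase. We say that correlations decay
exponentially if (\ref{eq:D}) holds with $\eta=C_0e^{-R/\xi}$ for all
$r_0\le R\le L/4$.

\begin{thm}\label{thm:lattice}
(i) If (\ref{eq:D}) holds for some $r_0\le R\le L/4$, then (\ref{eq:R})
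holds with the same $\eta$ and with $\Lambda=v\exp(CR^{d-1})$, where $C$
depends only on $d,q,r_0,J$.

(ii) Suppose that correlations decay exponentially, and that the function
(\ref{eq:a}) satisfies $\exp\int_0^\beta a\le v^{c_0}$ for some $c_0>0$.
Then, for $L$ large, sequential MCMC achieves $\err\le v^{-c_0}$ with
polynomially many particles and at most
$$
\exp\big(C'(\log v)^{d-1}\big)
$$
attempted spin updates in expectation. If the partitions are trivial, an
annealing schedule of this length tracks within $v^{-c_0}$. The constant
$C'$ depends only on $d,q,r_0,J,C_0,\xi,c_0$.
\end{thm}

For $d=2$ the cost is polynomial, also for disordered and frustrated
interactions. For $d\ge3$ it can be superpolynomial, and the bound is then
of the right order.

\begin{thm}\label{thm:sharp}
Let $d\ge3$. There are $c>0$ and nearest neighbour Ising ferromagnets of the
above form, with $v\to\infty$ and $J$ fixed, whose correlations decay
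exponentially for the trivial partitions with $C_0$ and $\xi$ fixed, and
for which the following holds. Every sequential MCMC algorithm with
$\err\le1/(8(n+1))$ has
$$
N(1+n\tau)\ \ge\ \exp\big(c(\log v)^{d-1}\big),
$$
and the same lower bound holds for the length of every schedule that tracks
within $v^{-3}$.
\end{thm}

\subsection{Extensions}

The proofs of Theorem \ref{thm:iff} (i), Theorem \ref{thm:smc} (i) and
Theorem \ref{thm:nec} do not use the exponential form of $\mu_t$. They
apply to any continuously differentiable path with
$|\frac d{dt}\log\mu_t|\le\kappa$ that satisfies (\ref{eq:reg}), for
instance to one along which temperature and field change together.

By Corollary \ref{cor:iff}, polynomial time annealing of a lattice model
through a critical point is equivalent to a polynomial bound on the energy
autocorrelation that is uniform in the temperature. We do not prove such a
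bound here.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary estimates}

For $u:S\to[0,1]$ put
$$
\partial_t(u)=\sum_{x\ne y}c_t(x,y)\,(u(x)-u(y))^+ .
$$
Then $u=\int_0^1\one_{\{u>r\}}\,dr$ and
$\partial_t(u)=\int_0^1\partial_t(\{u>r\})\,dr$. Hence (\ref{eq:G}) and
(\ref{eq:R}) remain valid when $\one_A$ is replaced by any such $u$. We use
this without further comment.

\begin{lemma}\label{lem:smooth}
Let $P=e^{\tau\LL_t}$.

(i) If $0\le f\le1$ and $|s-t|\le1/\kappa$, then
$\partial_s(Pf)\le\tau^{-1/2}$.

(ii) For every $A\subseteq S$,
$\ \E_t[\one_AP\one_{A^c}]=\E_t[\one_{A^c}P\one_A]\le\tau\,\partial_t(A)$.
\end{lemma}

\begin{proof}
Let $\EE_t(u)=\frac12\sum_{x\ne y}c_t(x,y)(u(x)-u(y))^2$. The conductances
are symmetric and sum to at most one, so the Cauchy--Schwarz inequality
gives $\partial_t(u)\le(\EE_t(u)/2)^{1/2}$. By the spectral theorem,
$$
\EE_t(Pf)\ \le\ \sup_{\lambda\ge0}\lambda e^{-2\lambda\tau}\cdot\var_t(f)
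\ \le\ \frac1{8e\tau}.
$$
Together with (\ref{eq:reg}) this yields
$\partial_s(Pf)\le e/(4\sqrt{e\tau})\le\tau^{-1/2}$. In (ii), both
expectations equal $\E_t[\one_A(I-P)\one_A]$. This is at most
$\tau\EE_t(\one_A)=\tau\partial_t(A)$, because
$1-e^{-\lambda\tau}\le\lambda\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}

(i) Let $h=\beta/n\le1/\kappa$, $t_k=kh$ and
$\delta=\Lambda\tau^{-1/2}+\eta$. Take $\theta=t_k$ on
$((k-1)\tau,k\tau]$, and $\theta(0)=0$. For $A\subseteq S$ put
$u=P_k\one_A$, so that $\pi_k(u)=\pi_k(A)$. Integrating
$\mathrm I(\Lambda,\eta)$ and using Lemma \ref{lem:smooth} (i), we get
$$
|\pi_{k-1}P_k(A)-\pi_k(A)|=|\pi_{k-1}(u)-\pi_k(u)|
\le\int_{t_{k-1}}^{t_k}\kappa\,(\Lambda\partial_s(u)+\eta)\,ds
\le\kappa h\delta .
$$
Markov kernels contract total variation, so
$\|\nu_{k\tau}-\pi_k\|\le k\kappa h\delta$ by induction. Moreover
$\|\mu_s-\mu_t\|\le\kappa|s-t|$. Therefore
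$$
\|\nu_{(k-1)\tau}-\mu_t\|\le\kappa\beta\delta+\kappa h
\qquad\mbox{for all }t\in[t_{k-1},t_k].
$$
For $t=t_k$ this distance does not increase during the $k$-th step. That
covers all pairs $(r,t)$ in the definition of tracking.\smallskip

(ii) Fix $t$ and $A$, and put $h=\varepsilon^{1/2}/\kappa\le\beta/2$. Then
$t$ is an endpoint of an interval $[s,s']\subseteq[0,\beta]$ of length $h$.
Choose times $r\le r'$ with
$$
\theta(r-)\le s\le\theta(r+),\qquad\theta(r'-)\le s'\le\theta(r'+).
$$
On $(r,r')$ the schedule takes values in $[s,s']$. Let $\tilde\nu_z$,
$r\le z\le r'$, be the law of the annealing chain restarted from $\mu_s$ at
time $r$. Tracking at $r$ and at $r'$, and contraction, give
\begin{equation}\label{eq:2eps}
\|\tilde\nu_{r'}-\mu_{s'}\|\le2\varepsilon .
\end{equation}

The measures $m_z=e^{\kappa(\theta(z)-s)}\mu_{\theta(z)}$, $r<z<r'$,
increase pointwise in $z$, dominate $\mu_s$, and satisfy
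$m_z\LL_{\theta(z)}=0$. So $m_z-\tilde\nu_z$ solves the forward equation
with a non-negative initial value and the non-negative source $dm_z$. It
follows that $\tilde\nu_z\le m_z\le e\,\mu_{\theta(z)}$. Hence the flux out
of $A$ and the flux into $A$ are each at most
$e\,\partial_{\theta(z)}(A)\le e^2\partial_t(A)$. This gives
$|\tilde\nu_{r'}(A)-\mu_s(A)|\le e^2T\partial_t(A)$, and with
(\ref{eq:2eps}),
$$
|\mu_{s'}(A)-\mu_s(A)|\le e^2T\,\partial_t(A)+2\varepsilon .
$$
The second derivative of $\mu_t(A)$ is
$\E_t[\one_A((H-\E_tH)^2-\var_tH)]$, which is at most $\kappa^2$ in
absolute value. Taylor's formula at $t$ now gives
$$
\Big|\frac d{dt}\mu_t(A)\Big|\le
\frac{e^2T\partial_t(A)+2\varepsilon}{h}+\frac{h\kappa^2}2
\le\kappa\big(e^2T\varepsilon^{-1/2}\partial_t(A)+3\varepsilon^{1/2}\big).
$$

(iii) Let $u=e^{\tau\LL_t}(H-\min H)/\kappa$, which takes values in
$[0,1]$. By $\mathrm I(\Lambda,\eta)$ and Lemma \ref{lem:smooth} (i),
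$$
\rho_t(\tau)=\kappa\cov_t(u,H)\le\kappa^2(\Lambda\partial_t(u)+\eta)
\le\kappa^2(\Lambda\tau^{-1/2}+\eta).
$$

(iv) Let $P=e^{\tau\LL_t/2}$ and $\varphi=\one_A-P\one_A$. By symmetry of
$P$,
$$
\cov_t(\one_A,H)=\E_t[\varphi H]+\cov_t(\one_A,PH).
$$
The function $\varphi$ has mean zero and
$\varphi^+=\one_AP\one_{A^c}$. By Lemma \ref{lem:smooth} (ii), the first
term is at most
$\osc H\cdot\E_t[\varphi^+]\le\kappa(\tau/2)\partial_t(A)$ in absolute
value. The second is at most
$\frac12\var_t(PH)^{1/2}=\frac12\rho_t(\tau)^{1/2}
\le\kappa\varepsilon^{1/2}/2$ in absolute value.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:smc}}

We recall the standard structure of the particle system \cite{DM}, which
holds for any grid. Given the history up to step $k-1$, the particles of
step $k$ are independent with law
$$
\phi_k(f)=\hat\pi_{k-1}(w_kP_kf)\,/\,\hat\pi_{k-1}(w_k),
$$
and $\hat Z_k$ is determined by that history. Put $\phi_0=\pi_0$ and
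$\hat Z_0=1$. Since $\hat Z_k\phi_k(f)=\hat\gamma_{k-1}(w_kP_kf)$ and
$\pi_{k-1}(w_kP_kf)=\pi_k(f)$, induction gives
\begin{equation}\label{eq:unb}
\E[\hat Z_k\,\phi_k(f)]=\E[\hat\gamma_k(f)]=\pi_k(f).
\end{equation}
On the grid of the theorem we have $w_k\le e$.

\begin{lemma}\label{lem:particles}
Fix $1\le m\le n$. Suppose that there are functions $0\le V_k\le G$,
$1\le k\le m$, with $V_m=1$ and
\begin{equation}\label{eq:super}
\pi_{k-1}\Big(\big(P_{k-1}(w_kV_k)-V_{k-1}\big)^+\Big)\le G\delta
\qquad(2\le k\le m).
\end{equation}
Then $\E|\hat\gamma_m(f)-\pi_m(f)|$ is bounded by the right hand side of
(\ref{eq:smc}) whenever $|f|\le1$.
\end{lemma}

\begin{proof}
Put $h_m=1$ and $h_{k-1}=w_kP_kh_k$. These functions are positive and
satisfy $\pi_k(h_k)=1$. We truncate them as follows. Let
$g_m=\bar h_m=1$, and
$$
g_{k-1}=\min\big(P_{k-1}(w_kg_k),V_{k-1}\big)\quad(k\ge2),\qquad
\bar h_{k-1}=w_kg_k\quad(k\ge1).
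$$
Then $g_k\le P_k\bar h_k$ for $k\ge1$, so backward induction gives
$0\le\bar h_k\le h_k$. Also $\bar h_k\le eG$. Since $g_k\le V_k$,
(\ref{eq:super}) gives $\pi_{k-1}(g_{k-1})\ge\pi_k(g_k)-G\delta$. As
$\pi_{k-1}(\bar h_{k-1})=\pi_k(g_k)$, we conclude that
\begin{equation}\label{eq:tail}
\pi_k(h_k-\bar h_k)\le nG\delta\qquad(0\le k\le m).
\end{equation}

Now put $f_m=f$ and $f_{k-1}=w_kP_kf_k$, so that $|f_k|\le h_k$.
Telescoping,
$$
\hat\gamma_m(f)-\pi_m(f)=\sum_{k=0}^m\hat Z_k\,(\hat\pi_k-\phi_k)(f_k).
$$
Write $f_k=f_k'+f_k''$ with $f_k'=f_k\bar h_k/h_k$. Then
$|f'_k|\le\bar h_k$ and $|f_k''|\le h_k-\bar h_k$. By conditional
independence, the Cauchy--Schwarz inequality and (\ref{eq:unb}),
\begin{eqnarray*}
\E\big|\hat Z_k(\hat\pi_k-\phi_k)(f_k')\big|
&\le&\E\Big[\hat Z_k\big(\phi_k(\bar h_k^2)/N\big)^{1/2}\Big]\\
&\le&\big(\pi_k(\bar h_k^2)/N\big)^{1/2}\ \le\ \sqrt{eG/N}.
\end{eqnarray*}
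By (\ref{eq:unb}) and (\ref{eq:tail}), the term with $f_k''$ has expected
absolute value at most $2nG\delta$. Summing over $k$ proves the lemma.
\end{proof}

For $m=0$ the error is at most $N^{-1/2}$, so it remains to construct the
functions $V_k$ for fixed $m\ge1$. For $t\le t_m$ define
$$
W_t=\exp\int_t^{t_m}a(s)\,ds\quad\mbox{in case (i)},\qquad
W_t=\sum_{B\in\PP}\frac{\pi_m(B)}{\mu_t(B)}\,\one_B\quad\mbox{in case (ii)},
$$
and put $V_k=W_{t_k}$. In both cases $0\le W_t\le G$ and $V_m=1$. Set
$b=0$ in case (i). We claim that for $0\le u\le1$ and almost every $t$,
\begin{equation}\label{eq:W}
\frac d{dt}\,\E_t[W_tu]\ \le\ 
G\kappa\,\big(\Lambda(\partial_t(u)+b)+\eta\big).
\end{equation}
In case (i) this is immediate from (\ref{eq:G}). In case (ii),
$\E_t[W_tu]=\sum_B\pi_m(B)\E_t[u|B]$, whose derivative is
$$
-\sum_B\pi_m(B)\cov_t(u,H|B)=-\E_t\big[W_tu\,(H-\E_t[H|\PP])\big].
$$
Apply (\ref{eq:R}) to the function $W_tu/G$. Pairs $x,y$ in the same cell
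contribute at most $\partial_t(u)$ to its boundary, and pairs in different
cells at most $b$. This proves (\ref{eq:W}).

By reversibility, the left hand side of (\ref{eq:super}) equals
\begin{equation}\label{eq:dual}
\max_{A\subseteq S}\ \big[\pi_k(V_k\,P_{k-1}\one_A)
-\pi_{k-1}(V_{k-1}\one_A)\big].
\end{equation}
Take $u=P_{k-1}\one_A$ in (\ref{eq:W}) and integrate over
$[t_{k-1},t_k]$. Lemma \ref{lem:smooth} (i) gives
$$
\pi_k(V_ku)\le\pi_{k-1}(V_{k-1}u)+G(\Lambda\tau^{-1/2}+\Lambda b+\eta).
$$
Finally,
$$
\pi_{k-1}(V_{k-1}u)\le\pi_{k-1}(V_{k-1}\one_A)+G\tau b .
$$
In case (i) this holds because $V_{k-1}$ is constant. In case (ii),
$V_{k-1}$ is constant on cells, and by Lemma \ref{lem:smooth} (ii) the
stationary chain is in different cells at times $0$ and $\tau$ with
probability at most $\tau b$. So (\ref{eq:dual}) is at most $G\delta$, and
Lemma \ref{lem:particles} applies.\hfill$\square$

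\subsection{Proof of Theorem \ref{thm:nec}}

By Markov's inequality, the probability that $\hat Z_j<1/2$ for some $j$ is
at most $2(n+1)\err\le1/4$. If no particle of step $m$ lies in $A$, then
$|\hat\gamma_m(A)-\pi_m(A)|=\pi_m(A)$. So this event has probability at
most $\err/\pi_m(A)<1/4$. With probability at least $1/2$, therefore, all
$\hat Z_j\ge1/2$ and some particle of step $m$ lies in $A$.

Let $Y_k$ be the number of particles of step $k$ in $A$. For $j>k$, let
$Y_j$ be the number of particles that are selected outside $A$ in step $j$
and then moved into $A$. On the event just described,
$\sum_{j=k}^m\hat Z_jY_j\ge1/2$. By (\ref{eq:unb}),
$\E[\hat Z_kY_k]=N\pi_k(A)$. For $j>k$, (\ref{eq:unb}) and Lemma
\ref{lem:smooth} (ii) give
$$
\E[\hat Z_jY_j]=N\,\E\big[\hat\gamma_{j-1}(w_j\one_{A^c}P_j\one_A)\big]
=N\,\pi_j(\one_{A^c}P_j\one_A)\le N\tau\,\partial_{t_j}(A).
$$
The assertion follows by taking expectations.\hfill$\square$

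\subsection{Proof of Theorem \ref{thm:lattice}}

(i) Fix $t$ and $A$, and abbreviate $\FF_x=\FF_{x,R}$ and
$p_x=\mu_t(A|\FF_x)$. By (\ref{eq:D}),
\begin{eqnarray}
\nonumber
\big|\E_t[\one_A(H-\E_t[H|\PP_t])]\big|
&\le&\sum_x\big|\E_t[\cov_t(\one_A,H_x|\FF_x)]\big|+v\eta\\
\label{eq:blocks}
&\le&2\sum_x\E_t[p_x(1-p_x)]+v\eta .
\end{eqnarray}
Let $D$ be the set of sites within distance $R$ of $x$. For $\sigma\in S$,
let $M(\sigma)$ be the probability of the restriction of $\sigma$ to
$V\setminus D$. Then
$$
\E_t[p_x(1-p_x)]=\sum\frac{\mu_t(\sigma)\,\mu_t(\sigma')}{M(\sigma)},
$$
where the sum is over pairs $\sigma\in A$, $\sigma'\notin A$ that agree
outside $D$.

Order $D$ lexicographically. Let $\sigma^j$ be equal to $\sigma'$ on the
first $j$ sites of $D$ and to $\sigma$ elsewhere. Define $\tilde\sigma^j$
in the same way with $\sigma$ and $\sigma'$ exchanged. For each pair choose
$j$ with $\sigma^{j-1}\in A$ and $\sigma^j\notin A$. Only $O(R^{d-1})$ of
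the terms $U_y+tH_y$ depend both on the first $j$ sites and on the
remaining sites of $D$. Every other term has the same total value on
$(\sigma,\sigma')$ as on $(\sigma^j,\tilde\sigma^j)$. Also, a single spin
change alters $\mu_t$ by a bounded factor. Hence
$$
\mu_t(\sigma)\mu_t(\sigma')\le e^{C_1R^{d-1}}
\min\big(\mu_t(\sigma^{j-1}),\mu_t(\sigma^j)\big)\,\mu_t(\tilde\sigma^j),
$$
and the minimum equals $qv\,c_t(\sigma^{j-1},\sigma^j)$.

The transition $(\sigma^{j-1},\sigma^j)$ determines $j$, and together with
$\tilde\sigma^j$ it determines $(\sigma,\sigma')$. For a fixed transition,
the sum of $\mu_t(\tilde\sigma^j)/M(\sigma)$ is at most one. Therefore
$$
\E_t[p_x(1-p_x)]\le qv\,e^{C_1R^{d-1}}\,\partial_t(A).
$$
Inserting this in (\ref{eq:blocks}) and recalling that $\kappa=2v$ proves
(i).\smallskip

(ii) Here $n=\lceil2v\beta\rceil$ and $G\le v^{c_0}$ are polynomial in $v$.
Given any constant $c_1$, we can choose $R=O(\log v)$ with
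$C_0e^{-R/\xi}\le v^{-c_1}$, and $R\le L/4$ when $L$ is large. By (i),
(\ref{eq:G}) holds with $\eta=v^{-c_1}$ and
$\Lambda=\exp(O(\log^{d-1}v))$. Take $\tau=\Lambda^2v^{2c_1}$ and
$N=\lceil v^{c_1}\rceil$. If $c_1$ is large enough, Theorem \ref{thm:smc}
(i) gives $\err\le v^{-c_0}$. For trivial partitions $a=0$, and we apply
Theorem \ref{thm:iff} (i) with $\lceil v^{c_1}\rceil$
steps.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\ell$ be large and odd, and put
$L=\ell\,\lceil(4e^{2\ell})^{1/d}\rceil$. Tile the box $V$ by
$m=(L/\ell)^d$ cubes of side $\ell$. Then $4e^{2\ell}\le m\le
2^{d+2}e^{2\ell}$, and $\log v$ is of order $\ell$. The spins are $\pm1$,
and
$$
\mu_t(\sigma)\ \propto\ \exp\Big(J_0\sum_{\{x,y\}}\sigma_x\sigma_y
+(1-t)\sum_x\sigma_x\Big),\qquad0\le t\le\beta=1-\ell^{1-d}.
$$
The first sum is over nearest neighbours in the same cube, and $J_0$ is a
large constant depending only on $d$. Thus $H_x=\sigma_x$, the cubes are
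independent, and the field $h=1-t$ is at least $\ell^{1-d}$. Below, $c$ and
$C$ denote positive constants that do not depend on $\ell$ or $t$.\smallskip

\emph{Random cluster estimates.} Fix a cube $Q$, and use the
Edwards--Sokal coupling with $p=1-e^{-2J_0}$. The law of the bonds is
Bernoulli measure weighted by $\prod_K2\cosh(h|K|)$, the product being over
clusters. Given the bonds, the spin is constant on each cluster $K$, and it
is negative with probability at most $e^{-2h|K|}$. Merging two clusters
multiplies the weight by at least $1/2$. So the bonds dominate Bernoulli
percolation with parameter $p'=p/(2-p)$.

Call a cluster \emph{large} if it contains at least $3/4$ of $Q$. For
Bernoulli bond percolation with parameter close enough to $1$, a large
cluster exists with probability at least $1-e^{-c\ell^{d-1}}$ when $\ell$
is large \cite{Pi}. In the Ising model, a large cluster is negative with
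conditional probability at most $e^{-3h\ell^d/2}\le
e^{-3\ell/2}$.\smallskip

\emph{Decay of correlations.} Let $x\in Q$. For $R\ge\ell$ the left hand
side of (\ref{eq:D}) vanishes, so let $R<\ell$. Let $X,X'$ be independent
samples from $\mu_t$, and let $g$ be the sign of
$\E_t[\sigma_x|\FF_{x,R}]-\E_t[\sigma_x]$. The left hand side of
(\ref{eq:D}) equals $\E[g(X)(X_x-X'_x)]$. Let $K_0$ be the component of $x$
in $\{y\in Q:X_y\ne X'_y\}$. Exchanging $X$ and $X'$ on $K_0$ preserves
their joint law and preserves $K_0$. If $K_0$ stays within distance $R$ of
$x$, the exchange reverses the sign of $g(X)(X_x-X_x')$. Hence the left
hand side of (\ref{eq:D}) is at most $2\,\P(\mathrm{diam}\,K_0>R)$.

The bonds that are open in both samples contain a Bernoulli configuration
$\omega$ with parameter $p'^2$. Outside an event of probability
$Ce^{-c\ell}$, $\omega$ has a large cluster $K_*$, and both samples are
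positive on $K_*$. If $K_0$ is not empty, it then lies in the component $K$
of $x$ in $Q\setminus K_*$.

Let $\Gamma$ be the set of edges of $Q$ joining $K$ to its complement. All
of them are closed in $\omega$. Both $K$ and $Q\setminus K$ are connected,
so $\Gamma$ is connected when edges of a common unit square are declared
adjacent \cite{Ti}. We claim that $|\Gamma|\ge\frac34\,\mathrm{diam}\,K$.
Take a coordinate direction realizing the diameter, and consider the slices
of $Q$ orthogonal to it. If no slice is contained in $K$, every slice that
meets $K$ contains an edge of $\Gamma$. Otherwise every line in that
direction meets $K$. Since $|K|\le|Q|/4$, at least
$\frac34\ell^{d-1}$ of these lines contain an edge of $\Gamma$. This proves
the claim.

In particular, $\Gamma$ lies within distance $2|\Gamma|+1$ of $x$. So there
are at most $C_2^k$ possibilities for $\Gamma$ with $|\Gamma|=k$, where
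$C_2$ depends only on $d$. For $J_0$ large we obtain
$$
\P(\mathrm{diam}\,K_0>R)\le Ce^{-c\ell}
+\sum_{k\ge3R/4}\big(C_2(1-p'^2)\big)^k\le Ce^{-cR}.
$$
Thus correlations decay exponentially.\smallskip

\emph{The bottleneck.} Let $A$ be the event that some cube has negative
total spin. A move out of $A$ starts from a configuration in which some
cube has total spin $-1$, and such a cube has no large cluster. Since
$d\ge3$ and $m=e^{O(\ell)}$, for large $\ell$ we get
$$
\sup_t\partial_t(A)\le e^{-c\ell^{d-1}},\qquad
\mu_0(A)\le e^{-c\ell^{d-1}},
$$
where the second bound uses that $h=1$ at $t=0$. At $t=\beta$ the field
term of one cube is at most $\ell$ in absolute value. By comparison with
zero field, each cube is then negative with probability at least
$e^{-2\ell}/2$. Hence $\mu_\beta(A)\ge1-e^{-2}$.

Theorem \ref{thm:nec}, applied between the first and the last grid point,
gives $N(1+n\tau)\ge e^{c\ell^{d-1}}/4$. If a schedule of length $T$ tracks
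within $v^{-3}$, we integrate the inequality from Theorem \ref{thm:iff}
(ii) over $[0,\beta]$ and find
$$
\frac12\ \le\ \mu_\beta(A)-\mu_0(A)\ \le\ 
2v\big(e^2Tv^{3/2}e^{-c\ell^{d-1}}+3v^{-3/2}\big).
$$
So $T\ge e^{c\ell^{d-1}/2}$ for large $\ell$. As $\ell$ is of order
$\log v$, the proof is complete.\hfill$\square$

\end{document}
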